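\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
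\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{\bf Reductions: universality of the standard\\ contact and symplectic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which manifolds arise from flat phase space by Marsden-Weinstein-Meyer reduction, that is, from a global Lie group action which is free and proper on a full level set of its moment map. Every contact manifold, compact or not, co-orientable or not, is such a quotient of the standard $\R^{2N+1}$. A symplectic manifold is such a quotient of the standard $\R^{2N}$, at zero and by a connected group, if and only if its symplectic class is a finite real combination of integral classes. This includes all closed symplectic manifolds. On these manifolds, every Hamiltonian system with compact energy sublevels is a reduction of a free particle in Euclidean space. We also prove that an action which is proper on the whole standard contact space never has an overtwisted regular quotient at zero.
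\end{abstract}

\section{Introduction}
Reduction is used in mechanics in two opposite ways. It removes redundant variables from a system with symmetry, and it presents a complicated system as the image of a simple one with more variables. In the second use the starting point is usually a vector space, and the tool is the theorem of Marsden, Weinstein, and Meyer \cite{MW,Meyer}. Grassmannians and toric manifolds are obtained in this way, and the Calogero system is obtained from free motion \cite{KKS,OP}. Such examples led Grabowski, Landi, Marmo, and Vilasi \cite[Section 1]{GLMV} to the tentative conjecture that every completely integrable system is a reduction of a simple one, such as a free particle.

\medskip
The contact version of the procedure was developed in \cite{Albert,Geiges,Loose,Willett,ZZ}. Grabowska and Grabowski \cite{GG} formulated it for arbitrary contact structures by placing the moment map on the symplectic cover (see also \cite{LRVZ}). In their setting no global contact form is needed, and the group is only required to act freely and properly on the relevant level set. These works explain how to reduce. We are concerned with the converse question: which manifolds, and which systems, can be reached from the standard ones?

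\medskip
The closest earlier result is due to Gotay and Tuynman \cite{GT,GT2}. They proved that every symplectic manifold of finite type is the leaf space of a constant rank submanifold of some $\R^{2N}$. Analogous models exist for cosymplectic and locally conformal symplectic structures \cite{LT,MMP}. Constant rank reduction, however, allows one to pass to an arbitrary symplectic submanifold, and the construction in \cite{GT} uses this freedom. It provides neither a symmetry group of the ambient space nor a moment map. Physicists convert such second class constraints into first class ones by adding variables \cite{SK,GL}. For a general symplectic manifold this is done in \cite{GL} with formal power series, on a bundle over the manifold itself. There is also a known restriction on global actions. By a theorem of Karshon and Ziltener \cite{KZ}, a compact group action on $\R^{2N}$ with a proper moment map is linearizable, so its regular quotients are K\"ahler.

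\medskip
We show that Marsden-Weinstein-Meyer reduction, under its original hypotheses, is nevertheless universal. We call a quotient \emph{regular} if the group acts on the whole ambient manifold, and the stabilizer of the momentum value acts freely and properly on the whole level set (Definition \ref{def}). The standard structures are given by $\xd z+p_i\xd q^i$ on $\R^{2N+1}$ and by $\xd p_i\wedge\xd q^i$ on $\R^{2N}$. The manifold $M$ is always connected.

\begin{theorem}\label{A}
Every contact manifold $(M,C)$ is a regular quotient at zero of the standard $\R^{2N+1}$, for some $N$, by an action of a Lie group $G$ by contactomorphisms. The identity component of $G$ is a product of a compact group and a vector group. The group is connected if $C$ is co-orientable, and has two components otherwise.
\end{theorem}

A symplectic form has \emph{finite integral rank} if its cohomology class is a finite real linear combination of integral classes. This holds whenever $H_2(M;\Z)$ is finitely generated, for instance if $M$ is closed.

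\begin{theorem}\label{B}
A symplectic manifold $(M,\omega)$ is a regular quotient at zero of some standard $\R^{2N}$ by a Hamiltonian action of a connected Lie group if and only if $\omega$ has finite integral rank.
\end{theorem}

The action can moreover be made to consist of symmetries of free motion.

\begin{theorem}\label{F}
Let $(M,\omega,H)$ be a Hamiltonian system with $H$ bounded from below. Suppose that either
\begin{enumerate}
\item[(i)] $\omega$ has finite integral rank and $H$ is proper, or
\item[(ii)] $M$ is an open subset of the standard $\R^{2n}$ and the flow of $H$ is complete.
\end{enumerate}
Then, after a constant is added to $H$, the system is a regular reduction of a free particle $(\sT^*\R^N,\frac12|p|^2)$ by a connected Lie group of symmetries.
\end{theorem}

For these two classes of systems, this proves the conjecture from \cite{GLMV} with reduction understood in the strict Marsden-Weinstein-Meyer sense. Integrability turns out to play no role: every Hamiltonian system on a closed symplectic manifold is covered.

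\medskip
Theorem \ref{A} applies to overtwisted manifolds \cite{BEM}, so contact reduction does not preserve tightness. This depends on the difference between properness on the level set and properness on the whole space.

\begin{theorem}\label{T}
Let a Lie group act properly on the standard $\R^{2N+1}$ by contactomorphisms, and freely on the zero level. Then the quotient at zero is not overtwisted.
\end{theorem}

The proofs of the first three theorems have three steps. First, we thicken a principal bundle over $M$ and embed it equivariantly in a linear space, with trivial normal bundle. Then we remove the normal directions by commuting Hamiltonians supported near the embedded manifold. This gives $M$ as the quotient of an open part of a level set, while the rest of that level set is highly singular. Finally, we add a few variables and delete the unwanted part in such a way that the ambient space remains standard.

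\medskip
Section 2 contains definitions and elementary tools. The embedding is constructed in Section 3, and the deletion procedure in Section 4. We prove Theorem \ref{A} in Section 5, Theorems \ref{B} and \ref{F} in Section 6, and Theorem \ref{T} in Section 7. The last section lists some open questions.

\section{Regular quotients and basic tools}
All manifolds are smooth, Hausdorff, and second countable. Hamiltonian vector fields are defined by $i_{X_F}\omega=-\xd F$, and $\{F,F'\}=X_F(F')$. If $\alpha$ is a contact form with Reeb vector field $R$, then $X_F$ denotes the contact vector field with $\alpha(X_F)=F$. When $R(F)=0$, this field preserves $\alpha$, and
\begin{equation}\label{strict}
i_{X_F}\xd\alpha=-\xd F,\qquad [X_F,X_{F'}]=X_{X_F(F')}.
\end{equation}
For a group acting on $X$, we write $\xi_X$ for the generator of the action of $\exp(t\xi)$.

\subsection{Level sets and their sheets}
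If a Lie group $G$ acts on a symplectic manifold $(X,\omega_X)$ with an equivariant moment map $J$, we put $X_\mu=J^{-1}(\mu)$ and denote by $G_\mu$ the coadjoint stabilizer of $\mu$. If $G$ acts on a contact manifold $(X,C_X)$, the moment map is defined on the symplectic cover $\tau:P\to X$, and the zero level is $X_0=\tau(J^{-1}(0))$ \cite{GG}. In terms of any local contact form $\alpha$, it is the common zero set of the functions $\alpha(\xi_X)$. In the contact case we use only $\mu=0$.

\begin{definition}\label{def}
Let $M$ be a symplectic or a contact manifold. A \emph{sheet over $M$} is a $G_\mu$-invariant open subset $\Sigma\subset X_\mu$ on which $G_\mu$ acts freely and properly, together with an identification $\Sigma/G_\mu=M$ for which the projection $\pi$ satisfies
$$\pi^*\omega=\omega_X|_\Sigma,\qquad\text{respectively}\qquad (\sT\pi)^{-1}(C)=C_X\cap\sT\Sigma .$$
We call $M$ a \emph{regular quotient of $X$ at $\mu$} if the whole of $X_\mu$ is a sheet over $M$. If, in the symplectic case, $E$ is a $G$-invariant function on $X$ with $E|_{X_\mu}=\pi^*H$, then $(M,\omega,H)$ is a \emph{regular reduction} of $(X,\omega_X,E)$.
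\end{definition}

Freeness implies that the moment map is a submersion along a sheet. Hence a sheet is a submanifold, and for a regular quotient $\mu$ is a regular value.

\subsection{Actions which reverse the sign}
To include non-co-orientable structures, we equip our groups with a homomorphism $\ve$ to $\{\pm1\}$. A form $\alpha$ is \emph{$\ve$-invariant} if $g^*\alpha=\ve(g)\alpha$ for all $g$. In the symplectic case $\ve$ is always trivial.

Let $K$ be compact and let $V$ be an orthogonal representation of $K$. We let $K$ act on $\sT^*V=V\oplus V$ by $g(q,p)=(gq,\ve(g)gp)$, so that the Liouville form $\theta_V$ is $\ve$-invariant. In particular, $K$ acts on $\R^{2k}=\sT^*\R^k$ by $g(q,p)=(q,\ve(g)p)$. On $\R^{2k}$ we use the $\ve$-invariant primitive
$$\lambda=\tfrac12\sum_i(p_i\,\xd q_i-q_i\,\xd p_i).$$

Suppose that $K$ acts freely on a manifold $B$. A \emph{signed bundle} over $B$ is an equivariant symplectic vector bundle whose symplectic form is $\ve$-invariant. It is \emph{trivial} if it is isomorphic to $B\times\R^{2k}$ with the above action, and \emph{stably trivial} if its sum with a trivial one is trivial.

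\begin{lemma}\label{cancel}
If $\cN\oplus\cE\simeq\cE\oplus\cE'$ for signed bundles and $\cE'$ is stably trivial, then so is $\cN$. A signed bundle which is trivial over a closed invariant submanifold is trivial over an invariant neighbourhood of it.
\end{lemma}
\begin{proof}
An invariant metric gives, by polar decomposition, a compatible complex structure for which $g$ acts unitarily or antiunitarily according to $\ve(g)$. By the Gram-Schmidt process, a signed bundle is trivial exactly when it has a complex frame of invariant sections. Invariant sections are sections of the quotient real vector bundle over $B/K$. They extend from closed submanifolds, which proves the second claim.

Finitely many invariant sections span all fibres of $\cE$. They define an equivariant complex linear surjection onto $\cE$ from a trivial signed bundle, and the sum of $\cE$ with its kernel is trivial. Adding this kernel to both sides proves the first claim.
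\end{proof}

We also need the usual neighbourhood theorem. We recall its proof to indicate where properness is used.

\begin{lemma}\label{nbhd}
Let a Lie group act properly on $X$ and $X'$, which carry invariant symplectic forms or $\ve$-invariant contact forms. Let $\phi:B\to B'$ be an equivariant diffeomorphism of invariant submanifolds. Suppose that $\sT\phi$ extends to an equivariant isomorphism $\sT X|_B\to\sT X'|_{B'}$ which preserves the symplectic form, respectively both $\alpha$ and $\xd\alpha|_{\ker\alpha}$. Then $\phi$ extends to an equivariant symplectomorphism, respectively an equivariant contactomorphism with positive conformal factor, between invariant neighbourhoods.
\end{lemma}
\begin{proof}
Proper actions have invariant tubular neighbourhoods. They give an equivariant diffeomorphism of neighbourhoods with the prescribed derivative along $B$. The linear interpolation between the two forms is then symplectic, respectively contact, near $B$. Moser's vector field, constructed with the radial homotopy operator, and Gray's vector field tangent to the contact distribution are invariant and vanish on $B$. Their flows exist up to time one on an invariant neighbourhood of $B$.
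\end{proof}

\subsection{Commuting functions with compact support}
Fix even smooth functions $b,\chi$ on $\R$ with the following properties. The function $b$ is positive on $(-1,1)$, vanishes elsewhere, and $b(0)=1$. The function $\chi$ equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For $w=(q,p)\in\R^{2k}$ put
\begin{equation}\label{fi}
\psi(w)=\prod_{j=1}^k\chi(q_j)\chi(p_j),\qquad f_i(w)=p_i\,b(q_i)\,b(p_i)\,\psi(w),
\end{equation}
and let $I=(-1,1)^{2k}$, $D=[-2,2]^{2k}$.

\begin{lemma}\label{comm}
The functions $\psi,f_1,\dots,f_k$ are supported in $D$ and Poisson commute, and $f_i(q,-p)=-f_i(q,p)$. The common zero set of the $f_i$ in $I$ is $\{p=0\}$. On this set $X_{f_i}=b(q_i)\partial_{q_i}$, so $\R^k$ acts on it simply transitively.
\end{lemma}
\begin{proof}
The functions $p_ib(q_i)b(p_i)$ and $\chi(q_i)\chi(p_i)$ commute, because at every point one of them has zero differential. Functions of different pairs $(q_i,p_i)$ commute as well. Hence all products of these functions commute. The other statements follow from (\ref{fi}).
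\end{proof}

We will use one more elementary fact. Given functions $u_j\in C^\infty(X)$, the series $\sum c_ju_j$ converges in the Fr\'echet space $C^\infty(X)$ whenever the constants $c_j>0$ are small enough. If all $u_j$ are supported in an open set, the sum vanishes to infinite order outside that set.

\section{Embeddings with trivial normal bundle}
We combine the minimal coupling construction \cite{Sternberg,Weinstein} with the embedding by the graph of a primitive used in \cite{GT,GT2}. The additional task is to choose the group and its representation so that the normal bundle becomes trivial.

\subsection{The models}
We treat three cases. In each of them we choose a compact group $K_1$, an element $\mu\in\gk_1^*$ with stabilizer $L_1$, a left principal $L_1$-bundle $Q_1\to M$, and a representation $W$ of $K_1$ with an $\ve$-invariant symplectic form.

\medskip\noindent{\bf Case (C).} Let $(M,C)$ be a contact manifold of dimension $2n+1$. If $C$ is co-orientable, put $\widetilde M=M$ and $\Gamma=\{1\}$. Otherwise, let $\widetilde M$ be the double cover of co-orientations, with deck group $\Gamma=\{\pm1\}$. Choose a contact form $\eta$ on $\widetilde M$ and a compatible complex structure on $\ker\eta$, both changing sign under the nontrivial deck transformation. Put
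$$K_1=L_1=U(n)\rtimes\Gamma,\qquad \mu=0,\qquad W=\C^n,$$
where $-1\in\Gamma$ acts by complex conjugation, and let $\ve$ be the projection to $\Gamma$. The unitary frames of $\ker\eta$ over $\widetilde M$ form a principal $L_1$-bundle $Q_1$ over $M$.

\medskip
In the other two cases $(M,\omega)$ is symplectic, of dimension $2n$ and of finite integral rank. Then there are a principal bundle $Q_T\to M$ for a torus $T=U(1)^{d_0}$, a connection $A_T$, and $\mu_T\in\mathfrak t^*$, such that the basic form $\xd\langle\mu_T,A_T\rangle$ represents $[\omega]$.

\medskip\noindent{\bf Case (S).} Put $K_1=L_1=T\times U(n)$, $\mu=(\mu_T,0)$, and $W=\C^n$. Let $Q_1$ be the fibre product of $Q_T$ and the unitary frame bundle of $\sT M$.

\medskip\noindent{\bf Case (F).} Choose a Hermitian bundle $\cE$ of rank $m\ge1$ such that $\sT M\oplus\cE$ is trivial. Put
$$K_1=T\times U(m+1),\qquad L_1=T\times U(m)\times U(1),\qquad \mu=(\mu_T,\mu'),\qquad W=0,$$
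where $\mu'(\xi)=\pm\operatorname{Im}\xi_{m+1,m+1}$. Choose the sign so that the orthogonal complement of $\gl_1$ in $\gk_1$, with the form $-\langle\mu,[\cdot,\cdot]\rangle$, is isomorphic to the standard symplectic representation $\C^m$ of $U(m)$. Let $Q_1$ be the fibre product of $Q_T$, the unitary frame bundle of $\cE$, and the trivial $U(1)$-bundle.

\medskip
We now enlarge the group. Take a faithful representation $K_1\to SO(V_1)$; in case (F) take $V_1=\C^{d_0}\oplus\C^{m+1}$. The associated bundle $Q_1\times_{L_1}V_1$ has an oriented complement in a trivial bundle, of some rank $l$. Put
$$K=K_1\times SO(l),\qquad L=L_1\times SO(l),\qquad V_0=V_1\oplus\R^l,$$
and let $\pi:Q\to M$ be the fibre product of $Q_1$ with the oriented orthonormal frame bundle of this complement. Extend $\mu$, $\ve$, and the action on $W$ trivially. Then $V_0$ is a faithful representation of $K$, and $Q\times_LV_0$ is trivial.

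Choose a product connection $A$ on $Q$. In cases (S) and (F) its $T$-component is $A_T$, and in case (F) it is flat on the trivial $U(1)$-bundle. In case (C) let $\beta$ be the pull-back of $\eta$ to $Q$. In the other cases choose a basic 1-form $\beta$ with
$$\xd\big(\beta+\langle\mu,A\rangle\big)=\pi^*\omega .$$
Using an invariant scalar product, write $\gk=\gl\oplus\gm$ and identify $\gl^*$ with the annihilator of $\gm$. Define
\begin{equation}\label{model}
\cY=(K\times Q\times\gl^*)/L,\qquad \theta=\ve(g)\big(\beta+\langle\nu,g^{-1}\xd g+A\rangle\big),
\end{equation}
where $h\in L$ acts by $h(g,u,\nu)=(gh^{-1},hu,\ve(h)\Ad^*_h\nu)$. The form $\theta$ is $L$-basic, so it is defined on $\cY$. It is $\ve$-invariant for the free left action of $K$. We identify $u\in Q$ with $[1,u,\mu]\in\cY$. In case (C) we have simply $\cY=Q\times\gk^*$ and $\theta=\eta+\langle\nu,A\rangle$.

\subsection{The embedding}
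We equip $\R\times\sT^*V\times W$ with the contact form $\eta_0=\xd z+\theta_V+\lambda_W$, where $\lambda_W$ is the radial primitive on $W$, and let $g\in K$ multiply $z$ by $\ve(g)$. This is a standard contact space, and $\eta_0$ is $\ve$-invariant.

\begin{proposition}\label{tube}
There are an orthogonal representation $V$ of $K$, an invariant open neighbourhood $Y\subset\cY$ of $K\cdot Q$, and an invariant open neighbourhood $\cU\subset Y\times\R^{2k}$ of $Y\times\{0\}$, for some $k$, with the following properties.

In case (C), the form $\theta+\lambda$ is contact on $\cU$, and there is an equivariant open contact embedding $\cU\to\R\times\sT^*V\times W$ whose restriction to $Q$ is proper.

In cases (S) and (F), the form $\xd\theta$ is symplectic on $Y$, and there is an equivariant open symplectic embedding $(\cU,\xd\theta+\xd\lambda)\to\sT^*V\times W$. The quadratic moment map of $K$ pulls back to $J_K([g,u,\nu],w)=\Ad^*_g\nu$.
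\end{proposition}
\begin{proof}
Let $\cD$ be the pull-back to $Q$ of $\ker\eta$ in case (C), and of $\sT M$ otherwise. Differentiating (\ref{model}), we find that along $Q$ the bundle $\ker\theta$, respectively $\sT\cY$, is the $\xd\theta$-orthogonal sum
\begin{equation}\label{split}
\cD\oplus\sT^*\gl\oplus\gm .
\end{equation}
Here $\cD$ is lifted horizontally, $\sT^*\gl=\gl\oplus\gl^*$ carries the form $\langle\xd\nu\wedge A\rangle$, and $\gm$ carries the form $-\langle\mu,[\cdot,\cdot]\rangle$. Representations of $L$ stand for product bundles over $Q$. All three summands are symplectic. Hence $\theta$ is contact, respectively $\xd\theta$ is symplectic, on an invariant neighbourhood $Y$ of $K\cdot Q$.

A trivialization of $Q\times_LV_0$ consists of $L$-equivariant maps $s_1,\dots,s_d:Q\to V_0$ which form a basis at every point. Choose a proper embedding $j_0:\cY/K\to\R^{d'}$. Let $V_2=\C^{d_0}\oplus\R^l$ in case (F), and $V_2=0$ otherwise. Put
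$$V=V_0^{\,d}\oplus\R^{d'}\oplus\gk\oplus V_2,\qquad j[g,u,\nu]=\big(gs_1(u),\dots,gs_d(u),\,j_0[u,\nu],\,0,\,0\big).$$
Since $V_0$ is faithful, the first $d$ components embed each $K$-orbit. Hence $j:\cY\to V$ is a proper equivariant embedding. Extend each covector $\theta_y$ by zero on the orthogonal complement of $\sT j(\sT_y\cY)$. This lifts $j$ to a proper equivariant embedding $\cY\to\sT^*V$ which pulls $\theta_V$ back to $\theta$. Taking the $W$-component and $z$ to be zero, we obtain a contact, respectively symplectic, embedding of $Y$.

Let $\cN$ be its symplectic normal bundle. By (\ref{split}), there is an isomorphism of signed bundles over the free $L$-manifold $Q$,
$$\cN\oplus\cD\oplus\sT^*\gl\oplus\gm\ \simeq\ \sT^*\gl\oplus\sT^*(\gm\oplus V_2)\oplus W\oplus(\text{trivial}).$$
In cases (C) and (S) we have $\gm=V_2=0$, and $\cD\simeq W$ by the definition of the frame bundle. In case (F) we have $W=0$. Since the $U(1)$-bundle is trivial, $\gm$ gives the pull-back of $\cE$, so $\cD\oplus\gm$ is trivial. For the same reason $\gm\oplus V_2\oplus\R^2$ gives the same real bundle as $V_0$, so $\sT^*(\gm\oplus V_2)$ is stably trivial.

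In all cases Lemma \ref{cancel} shows that $\cN|_Q$ is stably trivial. Increasing $d'$ adds trivial summands to $\cN$, so we may assume that $\cN|_Q$ is trivial. The trivialization extends equivariantly to $K\cdot Q=K\times_LQ$ and, after shrinking $Y$, to $Y$. Now Lemma \ref{nbhd} gives the embedding of $\cU$. In the symplectic cases we take $\cU$ connected. The two moment maps agree on $Y$, where both are given by $\theta(\xi_Y)$, so they agree on $\cU$.
\end{proof}

\section{From sheets to regular quotients}
\subsection{Excision by a flow}
Closed subsets whose removal does not change a symplectic manifold were studied by Tang, Stratmann, and Karshon and Tang \cite{Tang,Stratmann,KT}. We need a version which also applies to contact manifolds and can preserve a Hamiltonian. Its proof is an exhaustion argument of the kind used in \cite{EG,Stratmann}.

\begin{lemma}\label{engulf}
Let $X$ be a symplectic manifold or a manifold with a contact form, and let $F$ be a Hamiltonian with a complete flow $\phi_t$. Let $\Omega\subset X$ be an open set which meets every orbit and satisfies $\phi_t(\Omega)\subset\Omega$ for $t\ge0$. Then there is a symplectomorphism, respectively a contactomorphism, $\Psi:X\to\Omega$ which is the identity outside the support of $F$.

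In the symplectic case, let $E$ be a function whose flow is a proper $\R$-action preserving $F$ and $\Omega$. Then we can require $E\circ\Psi=E$.
\end{lemma}
\begin{proof}
The sets $\Omega_j=\phi_{-j}(\Omega)$ increase, cover $X$, and are forward invariant. Let $B\subset\Omega_j$ be compact. Choose a function $\zeta$ with compact support in $\Omega_j$ which equals $1$ near $\bigcup_{0\le t\le1}\phi_t(B)$. The time-one map $\gamma$ of $\zeta F$ is an automorphism of $\Omega_j$ and agrees with $\phi_1$ on $B$. Hence
\begin{equation}\label{step}
\gamma^{-1}\circ\phi_1:\Omega_{j+1}\to\Omega_j
\end{equation}
is an isomorphism which fixes $B$ pointwise.

Choose compact sets $B'_j\subset\Omega_j$ whose interiors cover $X$, and compact sets $B''_j\subset\Omega$ which cover $\Omega$. Start with $\Psi_0=\mathrm{id}_\Omega$ and $B_{-1}=\emptyset$. Given an isomorphism $\Psi_j:\Omega_j\to\Omega$, put
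$$B_j=B_{j-1}\cup B'_j\cup\Psi_j^{-1}(B''_j),$$
and let $\Psi_{j+1}$ be the composition of $\Psi_j$ with the map (\ref{step}) for $B=B_j$. Then $\Psi_i=\Psi_j$ on $B_j$ for $i\ge j$. The sequence stabilizes near every point, so its limit $\Psi$ is an injective local isomorphism. Its image contains every $B''_j$, so it is $\Omega$. Points outside the support of $F$ lie in $\Omega$ and are fixed at each step.

For the last statement, use closed $\R$-invariant sets with compact image in $X/\R$ in place of compact sets. Properness gives invariant functions $\zeta$, and the flow of $\zeta F$ is complete because it is invariant and its support is compact modulo $\R$. Since $\{E,\zeta F\}=0$, all the maps preserve $E$ and commute with its flow.
\end{proof}

\subsection{The contact case}
\begin{proposition}\label{cexc}
Let $\alpha$ be a contact form for the standard structure on $X=\R^{2N+1}$, with a complete Reeb vector field $R$. Let $G$ act on $X$ so that $\alpha$ is $\ve$-invariant, and let $\Sigma$ be a sheet over $M$ which is invariant under the Reeb flow. Then $M$ is a regular quotient of the standard $\R^{2N+3}$ by the group $G'=\R\rtimes_\ve G$.
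\end{proposition}
\begin{proof}
Consider $X'=X\times\R^2$ with the form $\alpha'=\alpha+v\,\xd s$. The form $\alpha$ is a multiple of the standard one by a nonvanishing function, and rescaling $v$ by this function shows that $X'$ is standard. Let $G$ act by $g(x,s,v)=(gx,\ve(g)s,v)$, and let $\R$ act by translations in $s$. This defines an action of $G'$ with zero level $X_0\times\R\times\{0\}$.

The Reeb flow $\mathrm{Fl}_t$ preserves the functions $\alpha(\xi_X)$. Hence the closed set $Z=X_0\setminus\Sigma$ is invariant under both $G$ and $\mathrm{Fl}_t$. The open set
$$\Omega=X'\setminus\big(Z\times\R\times[0,\infty)\big)$$
is $G'$-invariant. Its zero level is $\Sigma\times\R\times\{0\}$, so $M$ is a regular quotient of $\Omega$. The complete flow
$$\phi_t(x,s,v)=\big(\mathrm{Fl}_{ts}(x),\,s,\,v-t\big)$$
satisfies $\phi_t^*\alpha'=\alpha+t\,\xd s+(v-t)\,\xd s=\alpha'$. It maps $\Omega$ into itself for $t\ge0$, and every orbit enters $\Omega$. By Lemma \ref{engulf}, $\Omega$ is contactomorphic to $X'$.
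\end{proof}

\subsection{The symplectic case}
Here the deletion has to preserve the kinetic energy. On $\sT^*\R^N\times W$, where $W$ is a symplectic vector space, we write $E=\frac12|\mathbf p|^2$, with $\mathbf p$ the momentum in $\sT^*\R^N$. We call its flow the \emph{free flow}. It is a proper $\R$-action on $\{E>0\}$.

\begin{proposition}\label{sexc}
Let $G=K\times\R^k$, with $K$ compact, have a Hamiltonian action on $X=\sT^*\R^N\times W$ which preserves $E$. Let $\Sigma\subset X_\mu$ be a sheet over $M$ which is invariant under the free flow, and let $E|_\Sigma=\pi^*H$. Then $(M,\omega,H+\frac12)$ is a regular reduction of $(\sT^*\R^{N+2}\times W,E)$ by $G\times\R^2$, at the value $(\mu,\frac12,1)$.
\end{proposition}
\begin{proof}
On $\sT^*\R^2$, with positions $s$ and momenta $v$, consider the commuting functions
$$h_1=\tfrac12|v|^2,\qquad h_2=v_1(s_1v_2-s_2v_1).$$
The flow of $h_2$ satisfies $\dot v=(-v_1v_2,v_1^2)$, so it preserves $|v|$ and the sign of $v_1$. The equation for $s$ is linear in $s$, so the flow is complete. We obtain an action of $\R^2$.

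The level $\{h_1=\frac12,\ h_2=1\}$ has two components $\Lambda_\pm$, distinguished by the sign of $v_1$. On $\Lambda_+$ write $v=(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\pi/2$. Then $\vartheta$ and $s\cdot v$ are global coordinates. The flow of $h_2$ satisfies $\dot\vartheta=\cos\vartheta$, while the flow of $h_1$ fixes $\vartheta$ and translates $s\cdot v$. Thus $\R^2$ acts simply transitively on $\Lambda_+$.

The sets $S_\pm=\{|v|=1,\ h_2\ge1,\ \pm v_1>0\}$ are closed and $\R^2$-invariant. The set $Z=K\cdot(X_\mu\setminus\Sigma)$ is closed, invariant under $G$ and the free flow, and meets $X_\mu$ exactly in $X_\mu\setminus\Sigma$. In $X'=X\times\sT^*\R^2$ put
$$\Omega=X'\setminus\big((Z\times S_+)\cup(X\times S_-)\big).$$
This open set is invariant under $G\times\R^2$ and under the flow of $E'=E+h_1$. Its level set at $(\mu,\frac12,1)$ is $\Sigma\times\Lambda_+$. Hence $(M,\omega,H+\frac12)$ is a regular reduction of $(\Omega,E')$.

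Let $F=\zeta(|v|)v_2$, where $\zeta$ vanishes near $0$ and equals $1$ near $1$. The flow of $F$ is complete, preserves $E'$, and moves only $s$. On $\{|v|=1\}$ it satisfies $\dot h_2=-v_1^2$. Therefore $\Omega$ is forward invariant and meets every orbit. Apply Lemma \ref{engulf} on $\{E'>0\}$. The resulting map is the identity where $|v|$ is small, so it extends to a symplectomorphism $X'\to\Omega$ preserving $E'$. We transport the action to $X'$ by this map.
\end{proof}

\section{Universality of contact reduction}
It remains to construct a sheet. Its generators have to commute and to be complete, although the neighbourhood $\cU$ may become arbitrarily thin at infinity. Both requirements will be met by choosing a contact form with a slow Reeb flow.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{tube} in case (C), and regard $\cU$ as an open subset of $X=\R\times\sT^*V\times W$. Its points are triples $(u,\nu,w)$, and we identify functions on $M$ with their pull-backs. On $\cU$, the form $\eta_0$ is a positive multiple of
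$$\alpha_0=\eta+\langle\nu,A\rangle+\lambda .$$

\noindent\emph{Step 1: the contact form.} For a positive continuous function $\delta$ on $M$, write
$$\cT_\delta=\{(u,\nu,w)\mid |\nu|\le\delta,\ w\in\sqrt\delta\,D\}.$$
Choose $\delta$ so that $\cT_{2\delta}\subset\cU$ and every $(u,\nu,w)\in\cT_{2\delta}$ lies within Euclidean distance $1$ of $(u,0,0)$. Since $Q$ is properly embedded, $\cT_\delta$ and $\cT_{2\delta}$ are closed in $X$. Let $\kappa:X\to[0,1]$ be a smooth $K$-invariant function, supported in $\cT_{2\delta}$ and equal to $1$ near $\cT_\delta$. Take a smooth proper function $\rho:M\to[0,\infty)$. Then
$$\hat\rho=\kappa\rho+(1-\kappa)|\cdot|^2$$
is a proper function on $X$ which equals $\rho$ near $\cT_\delta$.

Choose locally finite partitions of unity with compact supports, $(\zeta_j)$ on $M$ and $(\zeta'_j)$ on $X$, the latter $K$-invariant. Define compactly supported contact vector fields on $X$ by $\alpha_0(R_j)=\kappa\zeta_j$ and $\eta_0(R'_j)=(1-\kappa)\zeta'_j$. For sufficiently small positive constants $a_j,a'_j$, the locally finite sums
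$$R=\sum_j(a_jR_j+a'_jR'_j),\qquad a=\sum_ja_j\zeta_j$$
satisfy $|R(\hat\rho)|\le1$ and $0<a<\delta$. In particular, $R$ is complete. The function $\eta_0(R)$ is positive and $K$-invariant, so $\alpha=\eta_0/\eta_0(R)$ is an $\ve$-invariant contact form with Reeb vector field $R$.

Near the closed set $\cT_a$ we have $\alpha=\alpha_0/a$. In the coordinates $\bar\nu=\nu/a$ and $\bar w=(\bar q,\bar p)=w/\sqrt a$, this reads
\begin{equation}\label{alpha}
\alpha=\eta/a+\langle\bar\nu,A\rangle+\lambda(\bar w),\qquad \cT_a=\{|\bar\nu|\le1,\ \bar w\in D\}.
\end{equation}
No term with $\xd a$ occurs, because $\lambda$ vanishes on radial vectors. It follows from (\ref{alpha}) that $R$ preserves $\bar w$. It also preserves $\langle\bar\nu,\xi\rangle=\alpha(\xi_X)$ for $\xi\in\gk$.

\medskip\noindent\emph{Step 2: the action.} Put $\sigma=\chi(2|\bar\nu|^2)$ and
$$F_i=\sigma\,f_i(\bar w),\qquad i=1,\dots,k.$$
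These functions are supported in $\cT_a$, so they extend by zero to $X$, and $R(F_i)=0$. Let $\Xi_i$ be the Hamiltonian vector field of $f_i$ in the variables $\bar w$. For a basis $(\xi^c)$ of $\gk$, put $\Xi=\sum_c(\partial\sigma/\partial\bar\nu^c)\,\xi^c_X$, where $\bar\nu^c=\langle\bar\nu,\xi^c\rangle$. Then $i_\Xi\xd\alpha=-\xd\sigma$, and (\ref{strict}) gives
\begin{equation}\label{XF}
X_{F_i}=\sigma\,\Xi_i+f_i\,\Xi+\gamma_iR,\qquad \gamma_i=F_i-\sigma\lambda(\Xi_i)-f_i\,\alpha(\Xi).
\end{equation}
The field $\Xi$ is tangent to the $K$-orbits, so it preserves $\sigma$, $\bar w$, and $\rho$. Hence $X_{F_i}(F_j)=\sigma^2\{f_i,f_j\}=0$, and the fields $X_{F_i}$ commute. The coefficient $\gamma_i$ is a compactly supported function of $(\bar\nu,\bar w)$, so it is bounded. Thus $X_{F_i}(\hat\rho)=\gamma_iR(\hat\rho)$ is bounded, and $X_{F_i}$ is complete. Both $F_i$ and $\alpha$ are $\ve$-invariant, so $X_{F_i}$ is $K$-invariant. We obtain an action of $K\times\R^k$ on $X$ for which $\alpha$ is $\ve$-invariant.

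\medskip\noindent\emph{Step 3: the sheet.} By Lemma \ref{comm}, the zero level meets the open set $\{|\bar\nu|<1,\ \bar w\in I\}$ in
$$\Sigma=\{\bar\nu=0,\ \bar w\in I,\ \bar p=0\}=Q\times(-1,1)^k .$$
On this set (\ref{XF}) reduces to $X_{F_i}=b(\bar q_i)\partial_{\bar q_i}$. Hence $\Sigma$ is a principal $(K\times\R^k)$-bundle over $M$. Since $\alpha|_\Sigma=\eta/a$, it is a sheet over $(M,C)$. It is a union of the closed submanifolds $Q\times\{\bar q\}$, to which $R$ is tangent, so it is invariant under the Reeb flow.

By Proposition \ref{cexc}, $M$ is a regular quotient of a standard contact space by $G=\R\rtimes_\ve(K\times\R^k)$. The group of components of $G$ is $\Gamma$, and its identity component has the stated form.
\end{proof}

A quotient of a co-oriented manifold by a connected group is co-oriented, so the second component of $G$ cannot be avoided. The construction also gives a statement about dynamics.

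\begin{corollary}\label{reeb}
Let $\eta$ be a contact form on a closed manifold $M$. The action in Theorem \ref{A} can be chosen to preserve the constant contact vector field $\partial_{q^1}$, and so that this field projects to the Reeb vector field of $\eta$.
\end{corollary}
\begin{proof}
As $M$ is compact, we can take $a$ constant in Step 1. Then $\alpha''=a\alpha'$ is a $G$-invariant contact form on the manifold $\Omega$ of Proposition \ref{cexc}. Its Reeb vector field $R''$ is complete, and its reduced form is $\eta$.

On $\Omega\times\R^2$ take the form $\alpha''+p_1\xd q^1$, and add to $G$ the flow of $\partial_{q^1}-R''$, whose Hamiltonian is $p_1-1$. This flow has the global slice $\{q^1=0\}$. So the regular quotient is again $M$, and $\partial_{q^1}$ has the same projection as $R''$. A contactomorphism between $\Omega$ and the standard space lifts to the product by rescaling $p_1$, and the lift preserves $\partial_{q^1}$.
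\end{proof}

\section{Symplectic quotients and free motion}
\subsection{Construction of the sheet}
We first put free motion in a convenient form. Let $V$ be an orthogonal representation of a compact connected group $K$. Exchanging positions and momenta, regard $\sT^*(V\oplus\R)$ as the cotangent bundle of momentum space. The map
$$V\times(0,\infty)\ni(x,e)\longmapsto\mathbf p=\sqrt{2e}\;\frac{(x,1)}{|(x,1)|}$$
is an equivariant diffeomorphism onto an open half-space of momenta. Its cotangent lift gives an equivariant open symplectic embedding
\begin{equation}\label{chart}
\sT^*V\times W\times(0,\infty)\times\R\ \subset\ X=\sT^*(V\oplus\R)\times W .
\end{equation}
The last two factors have coordinates $(e,t)$ and the form $\xd e\wedge\xd t$. In this chart $E=e$ and $X_E=\partial_t$. The quadratic moment maps of $K$ on the two sides agree, since both vanish at the fixed points.

\begin{proposition}\label{ssheet}
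Let $\omega$ have finite integral rank. Let $H=\varphi\circ\rho$, where $\rho:M\to\R$ is smooth and proper and $\varphi:\R\to(0,\infty)$ is smooth. In either of the cases (S) and (F), the $K$-action on the space $X$ in (\ref{chart}) extends to a Hamiltonian action of $K\times\R^{k+1}$ which preserves $E$. At $(\mu,0)$ it has a sheet $\Sigma$ over $M$ which is invariant under the free flow and on which $E$ reduces to $H$.
\end{proposition}
\begin{proof}
We use Proposition \ref{tube}, and pull back $\rho$ and $H$ to $Y$. Since $\rho$ is proper on $M$, we may shrink $Y$ to
$$Y=\{[g,u,\nu]\mid |\nu-\mu|<\delta(\rho)\},$$
with $\delta$ a smooth positive function on $\R$. The space $\gl^*$ is normal to the coadjoint orbit $\Ad^*_K\mu$ at $\mu$. Taking $\delta$ small, we therefore have
\begin{equation}\label{dist}
|\nu-\mu|=\operatorname{dist}(J_K,\Ad^*_K\mu)\quad\text{on }Y.
\end{equation}
In particular, $J_K^{-1}(\mu)\cap Y=Q$. The function
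$$\varrho=\rho^2+\big(1-|\nu-\mu|^2/\delta(\rho)^2\big)^{-1}$$
is $K$-invariant and proper on $Y$. The Hamiltonian flow of the invariant function $\rho$ preserves $J_K$, so (\ref{dist}) gives $\{\rho,\varrho\}=0$. Thus $\{H,\varrho\}=0$.

Choose a smooth positive function $r$ on $\R$ with $\{y\}\times r(\varrho(y))D\subset\cU$ for all $y\in Y$. By (\ref{chart}), $\cO=\cU\times(0,\infty)\times\R$ is an open subset of $X$, with coordinates $(y,w,e,t)$. Put $\bar w=(\bar q,\bar p)=w/r(\varrho)$, and define on $\cO$
$$F_0=c(\varrho,e)\,\psi(\bar w)\,(e-H),\qquad F_i=c(\varrho,e)\,f_i(\bar w),\quad i=1,\dots,k.$$
Here $c=\sum c_j\zeta_j$, where $(\zeta_j)$ is a locally finite partition of unity on $\R\times(0,\infty)$ with compact supports and $c_j>0$. The support of the $j$-th term of each $F_i$ is the union of the free trajectories through a compact subset of $\cO$, so it is closed in $X$. For small $c_j$, all $F_i$ therefore extend by zero to smooth functions on $X$ which vanish to infinite order outside $\cO$.

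The functions $\varrho,H,e$ commute with one another and with all functions of $w$. Brackets of the $F_i$ can thus be computed in the variables $w$, with $\varrho,H,e$ as parameters, and they vanish by Lemma \ref{comm}. The $F_i$ are also $K$-invariant and commute with $E$ and $\varrho$.

A nonconstant trajectory of $X_{F_i}$ stays where this field is nonzero, hence in $\cO\cap\{\bar w\in D\}$. Along it $\varrho$ and $e$ are constant, so $(y,w,e)$ stays in a compact set. The velocity $\dot t$ does not depend on $t$, so it is bounded. Thus all the flows are complete, and we get the required action, with moment map $(J_K,F_0,\dots,F_k)$.

The level set at $(\mu,0)$ meets the open set $\{\bar w\in I\}\subset\cO$ in
$$\Sigma=\{(y,w,e,t)\mid y\in Q,\ \bar w\in I,\ p=0,\ e=H(y)\}.$$
This set is invariant under the free flow, and on it
$$X_{F_0}=c\,(\partial_t-X_H),\qquad X_{F_i}=\frac cr\,b(\bar q_i)\,\partial_{q_i}\quad(i\ge1).$$
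The factors $c$ and $r$ are constant along these flows. Consequently, the action gives a diffeomorphism $\R^{k+1}\times Q\to\Sigma$, where $Q$ is identified with the slice $\{w=0,\ t=0\}\subset\Sigma$. So $\Sigma$ is a principal bundle over $M$ for the stabilizer $L\times\R^{k+1}$. On the slice, the symplectic form restricts to $\pi^*\omega$ and $E$ restricts to $\pi^*H$. This identifies the reduced form and the reduced Hamiltonian.
\end{proof}

\subsection{The universality theorems}
\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\omega$ has finite integral rank. Apply Proposition \ref{ssheet} in case (S), with any proper $\rho$ and $H=1$, and then Proposition \ref{sexc}. The group is connected and fixes the momentum value. Subtracting this value from the moment map gives a regular quotient at zero.

Conversely, let $M=X_0/G$ be a regular quotient of $\R^{2N}$ with $G$ connected. The principal bundle $\pi:X_0\to M$ has the exact transgression sequence
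$$H^1(G;\R)\longrightarrow H^2(M;\R)\stackrel{\pi^*}{\longrightarrow}H^2(X_0;\R).$$
Since $\pi^*\omega$ is exact, $[\omega]$ is a transgression. The space $H^1(G;\R)$ has a finite basis of integral classes, and their transgressions are integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
We may assume that $H\ge1$. Under hypothesis (i), apply Proposition \ref{ssheet} in case (F) with $\rho=H$, and then Proposition \ref{sexc}. As $W=0$, the ambient system is a free particle.

Under hypothesis (ii), use (\ref{chart}) with $K$ trivial, $V=\R^n$, and $W=0$. On $\cO=M\times(0,\infty)\times\R$ put $F_0=c(y,e)(e-H(y))$. Now $c=\sum c_j\zeta_j$ for a locally finite partition of unity with compact supports on $M\times(0,\infty)$. Fix a proper function $\varrho$ on $M$. For small $c_j>0$, the function $F_0$ extends smoothly by zero to $X$, and $|X_{F_0}(\varrho)|\le1$ and $|X_{F_0}(t)|\le1$ on $\cO$. Its flow preserves $e$, so it is complete.

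The set $\Sigma=\{e=H\}\subset\cO$ is open in $F_0^{-1}(0)$ and invariant under the free flow. On it, $X_{F_0}=c\,(\partial_t-X_H)$. Since $X_H$ is complete, every trajectory crosses $\{t=0\}\simeq M$ exactly once, and transversally. Thus $\Sigma\simeq\R\times M$ is a sheet with reduced Hamiltonian $H$. Proposition \ref{sexc} finishes the proof, with $N=n+3$ and $G=\R^3$.
\end{proof}

\begin{remark}
A momentum value which is not fixed by the group is needed in Theorem \ref{F}. Indeed, let a connected group $G$ preserve $E$ and fix $\mu$, and let $K\subset G$ be maximal compact. The set $E^{-1}(0)$ is an invariant Lagrangian submanifold whose inclusion in $X=\sT^*\R^N$ is a homotopy equivalence. Hence the real $K$-equivariant first Chern class of $\sT X$ vanishes. Along $X_\mu$ we have $\sT X\simeq\pi^*\sT M\oplus(\g\otimes\C)$, and $X_\mu/K\to M$ is a homotopy equivalence. So $c_1(M)=0$ in real cohomology, which excludes the 2-sphere.
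\end{remark}

We can also say exactly when the compact part of the group is unnecessary.

\begin{corollary}\label{vector}
A contact manifold is a regular quotient of a standard contact space by a vector group if and only if $C$ is co-orientable and stably trivial as a complex bundle. A symplectic manifold is a regular quotient of a standard symplectic space by a vector group if and only if $\omega$ is exact and $\sT M$ is stably trivial as a complex bundle. In the latter case, a vector group also suffices in Theorem \ref{F}(i).
\end{corollary}
\begin{proof}
Under these conditions, take $K$ trivial, $W=0$, $Y=Q=M$, and let $\theta$ be a contact form or a primitive of $\omega$. The embedding in the proof of Proposition \ref{tube} then has a stably trivial normal bundle. The remaining proofs apply unchanged.

Conversely, a principal $\R^k$-bundle has a section. The ambient contact form, or the ambient primitive, pulls back by it to a contact form for $C$, or a primitive of $\omega$. The symplectic normal bundle of the section has rank $2k$. It is trivial, because the generators of the action span a trivial Lagrangian subbundle of it.
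\end{proof}

\begin{example}
Every contact structure on $S^3$, including each overtwisted one, is a regular quotient of a standard contact space by a vector group. The cotangent bundle of a closed oriented hyperbolic surface is exact and has a stably trivial tangent bundle. Its geodesic flow, which is Anosov on every positive energy level, is therefore a reduction of a free particle by commuting first integrals with complete flows. For comparison, Zung \cite{Zung} showed that for compact groups integrability passes to the Poisson quotient.
\end{example}

\section{Proper actions and tightness}
A \emph{plastikstufe} in a contact manifold of dimension $2n+1$ is an embedded product $D^2\times S$, where $S$ is a closed manifold of dimension $n-1$, on which the contact structure induces the pull-back of the singular foliation of an overtwisted disc \cite{Nied}. For $n=1$ it is an overtwisted disc. We use two published results.

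\begin{theorem}[Niederkr\"uger {\cite[Theorem 1]{Nied}}]\label{N}
A closed contact manifold containing a plastikstufe has no semipositive symplectic filling. In particular, there is no plastikstufe in the standard sphere, and hence none in the standard $\R^{2N+1}$.
\end{theorem}

\begin{theorem}[Casals, Murphy, and Presas {\cite[Theorem 1.1]{CMP}}]\label{CMP}
Let $\eta_{\rm ot}$ define an overtwisted structure on $\R^3$. A contact manifold of dimension $2n+1\ge5$ is overtwisted if and only if $(\R^3\times\R^{2n-2},\ker(\eta_{\rm ot}+\lambda))$ admits a contact embedding in it. In this case it contains a plastikstufe.
\end{theorem}

The role of the size of a neighbourhood of an overtwisted submanifold was discovered by Niederkr\"uger and Presas \cite{NP}. For a proper action, the zero level has a neighbourhood of uniform width along the orbits. The next lemma shows that such a neighbourhood is large in all noncompact directions. Its proof resembles the enlargeability argument for solvmanifolds in \cite{GrL}.

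\begin{lemma}\label{wide}
Let $G$ be a connected Lie group with a left-invariant metric. There is $m\ge0$ such that, for every $\epsilon>0$, there are a relatively compact open set $O\subset G$ and a proper surjective submersion $f:O\to(-1,1)^m$ with $\|\xd f\|\le\epsilon$.
\end{lemma}
\begin{proof}
The statement does not depend on the left-invariant metric. It holds with $m=0$ for compact groups. We argue by induction on $\dim G$.

Suppose that $G$ is not semisimple. Then it has a nontrivial closed connected abelian normal subgroup, and the maximal torus of this subgroup is normal too. So $G$ has a nontrivial closed normal subgroup $B$ which is a torus or a vector group. Let $\varpi:G\to G/B$ be the projection, and let $f':O'\to(-1,1)^{m'}$ be given by induction for $G/B$, with $\|\xd f'\|$ small.

If $B$ is a torus, take $f=f'\circ\varpi$. If $B=\R^d$, the principal bundle $\varpi$ is trivial, so there is a smooth map $v:G\to\R^d$ with $v(hg)=h+v(g)$ for $h\in B$. The function $\|\xd v\|$ is $B$-invariant, hence bounded on $\varpi^{-1}(O')$. For large $c$, take $f=(f'\circ\varpi,\,v/c)$ on $\varpi^{-1}(O')\cap v^{-1}\big((-c,c)^d\big)$.

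Finally, let $G$ be semisimple and noncompact. Its Iwasawa decomposition is $G=SK$, with $S$ connected, solvable and nontrivial, $K$ connected, and $\Ad(K)$ compact. Choose the metric to be right $K$-invariant. Then $S\times K$ acts simply transitively on $G$ by the isometries $g\mapsto sgk^{-1}$. So $G$ is isometric to the group $S\times K$ with a left-invariant metric. This group has the same dimension and is not semisimple, so the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Suppose that the quotient $M$, of dimension $2n+1$, is overtwisted. Then it contains an open set $U=\R^3\times\R^{2n-2}$ with contact form $\eta=\eta_{\rm ot}+\lambda$. For $n\ge2$ this follows from Theorem \ref{CMP}, and for $n=1$ we take a ball around an overtwisted disc. As in Step 1 of Section 5, we can multiply $\eta_{\rm ot}$ by a positive function to make its Reeb flow complete, and compensate by rescaling $\R^{2n-2}$. So we may assume that $\eta$ has a complete Reeb flow.

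Let $G$ be the identity component of the acting group, and take $m$ from Lemma \ref{wide}. On $U\times\sT^*\R^m$, the Reeb flow for time $\frac12p\cdot q$ pulls $\eta+\lambda$ back to $\eta+p_i\xd q_i$. By Theorem \ref{CMP}, or directly if the dimension is three, $(U\times\sT^*\R^m,\eta+p_i\xd q_i)$ contains a plastikstufe $\cP$. After the cotangent lift of a dilation, we may assume that $\cP\subset U\times\sT^*(-1,1)^m$.

Since $U$ is contractible, a component of its preimage in the zero level is $U\times G$. The action is proper and $G$ is connected, so there is a $G$-invariant contact form $\alpha$ on the ambient space. Near $U\times G$ we can normalize it so that $\alpha|_{U\times G}=\eta$. The $\xd\alpha$-orthogonal complement of $\ker\eta\subset\sT U$ in $\ker\alpha$ has rank $2\dim G$, and the orbit directions form a Lagrangian subbundle of it. An invariant Lagrangian complement is identified with $\g^*$ by $\xd\alpha$. By Lemma \ref{nbhd}, an invariant neighbourhood $\cO$ of $U\times G$ in
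$$(U\times\sT^*G,\ \eta+\theta_G)$$
has a contact embedding in $\R^{2N+1}$. Here $\theta_G$ is the Liouville form. By invariance, there is $\epsilon_0>0$ such that $\cO$ contains all covectors of length at most $\epsilon_0$ over the compact projection of $\cP$ to $U$.

Take $f:O\to(-1,1)^m$ from Lemma \ref{wide}, with $\|\xd f\|\max_\cP|p|\le\epsilon_0$, and put
$$\widetilde\cP=\big\{\big(x,(\xd f_g)^*p\big)\ \big|\ g\in O,\ (x,f(g),p)\in\cP\big\}\subset\cO .$$
A proper submersion onto a cube is a trivial fibration. Hence $\widetilde\cP\simeq\cP\times f^{-1}(0)$, where $f^{-1}(0)$ is a closed manifold of dimension $\dim G-m$. The restriction of $\eta+\theta_G$ to $\widetilde\cP$ is the pull-back of the restriction of $\eta+p_i\xd q_i$ to $\cP$. Moreover, $\dim\widetilde\cP=n+\dim G+1=N+1$. Each component of $\widetilde\cP$ is therefore a plastikstufe in $\R^{2N+1}$, contrary to Theorem \ref{N}.
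\end{proof}

\section{Conclusions and outlook}
Under the classical regularity hypotheses, reduction of the standard contact space produces every contact manifold. For symplectic quotients at zero by connected groups, finite integral rank is the only obstruction. A presentation as a reduction of free motion exists for all systems in Theorem \ref{F}, so by itself it says nothing about integrability. Our symmetries are built from the Hamiltonian to be obtained, and they give no method of solving its equations. Any restriction on the result of a reduction has to come from additional properties of the action, as in Theorem \ref{T}.

Several questions remain open. We do not know which tight contact manifolds, or which symplectic manifolds, are quotients of the standard spaces by everywhere proper actions. Our construction uses cut-off functions in an essential way, so it does not cover real-analytic or algebraic actions. We also do not know whether Theorem \ref{F}(i) holds for all complete Hamiltonians bounded from below, or which contact vector fields can replace the Reeb field in Corollary \ref{reeb}.

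\begin{thebibliography}{99}
\bibitem{Albert} C.~Albert, Le th\'eor\`eme de r\'eduction de Marsden-Weinstein en g\'eom\'etrie cosymplectique et de contact, \emph{J. Geom. Phys.} \textbf{6} (1989), 627--649.

\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg, E.~Murphy, Existence and classification of overtwisted contact structures in all dimensions, \emph{Acta Math.} \textbf{215} (2015), 281--361.

\bibitem{CMP} R.~Casals, E.~Murphy, F.~Presas, Geometric criteria for overtwistedness, \emph{J. Amer. Math. Soc.} \textbf{32} (2019), 563--604.

\bibitem{LT} M.~de~Le\'on, G.~M.~Tuynman, A universal model for cosymplectic manifolds, \emph{J. Geom. Phys.} \textbf{20} (1996), 77--86.

\bibitem{LRVZ} J.~de~Lucas, X.~Rivas, S.~Vilari\~no, B.~M.~Zawora, Marsden-Meyer-Weinstein reduction for $k$-contact field theories, \emph{arXiv:2505.05462}.

\bibitem{EG} Y.~Eliashberg, M.~Gromov, Convex symplectic manifolds, \emph{Proc. Sympos. Pure Math.} \textbf{52}, Part 2 (1991), 135--162.

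\bibitem{Geiges} H.~Geiges, Constructions of contact manifolds, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121} (1997), 455--464.

\bibitem{GT} M.~J.~Gotay, G.~M.~Tuynman, $\R^{2n}$ is a universal symplectic manifold for reduction, \emph{Lett. Math. Phys.} \textbf{18} (1989), 55--59.

\bibitem{GT2} M.~J.~Gotay, G.~M.~Tuynman, A symplectic analogue of the Mostow-Palais theorem, in \emph{Symplectic geometry, groupoids, and integrable systems}, Math. Sci. Res. Inst. Publ. \textbf{20}, Springer, New York, 1991, 173--182.

\bibitem{GG} K.~Grabowska, J.~Grabowski, Reductions: precontact versus presymplectic, \emph{Ann. Mat. Pura Appl.} \textbf{202} (2023), 2803--2839; revised version on arXiv.

\bibitem{GLMV} J.~Grabowski, G.~Landi, G.~Marmo, G.~Vilasi, Generalized reduction procedure: symplectic and Poisson formalism, \emph{Fortschr. Phys.} \textbf{42} (1994), 393--427.

\bibitem{GL} M.~A.~Grigoriev, S.~L.~Lyakhovich, Fedosov deformation quantization as a BRST theory, \emph{arXiv:hep-th/0003114}.

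\bibitem{GrL} M.~Gromov, H.~B.~Lawson, Spin and scalar curvature in the presence of a fundamental group I, \emph{Ann. of Math.} \textbf{111} (1980), 209--230.

\bibitem{KT} Y.~Karshon, X.~Tang, Symplectic excision, \emph{arXiv:2101.03534}.

\bibitem{KZ} Y.~Karshon, F.~Ziltener, Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 1409--1428.

\bibitem{KKS} D.~Kazhdan, B.~Kostant, S.~Sternberg, Hamiltonian group actions and dynamical systems of Calogero type, \emph{Comm. Pure Appl. Math.} \textbf{31} (1978), 481--507.

\bibitem{Loose} F.~Loose, Reduction in contact geometry, \emph{J. Lie Theory} \textbf{11} (2001), 9--22.

\bibitem{MMP} J.~C.~Marrero, D.~Mart\'{\i}nez Torres, E.~Padr\'on, Universal models via embedding and reduction for locally conformal symplectic structures, \emph{arXiv:1101.0194}.

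\bibitem{MW} J.~E.~Marsden, A.~Weinstein, Reduction of symplectic manifolds with symmetry, \emph{Rep. Math. Phys.} \textbf{5} (1974), 121--130.

\bibitem{Meyer} K.~R.~Meyer, Symmetries and integrals in mechanics, in \emph{Dynamical systems}, Academic Press, New York, 1973, 259--272.

\bibitem{Nied} K.~Niederkr\"uger, The plastikstufe -- a generalization of the overtwisted disk to higher dimensions, \emph{Algebr. Geom. Topol.} \textbf{6} (2006), 2473--2508.

\bibitem{NP} K.~Niederkr\"uger, F.~Presas, Some remarks on the size of tubular neighborhoods in contact topology and fillability, \emph{Geom. Topol.} \textbf{14} (2010), 719--754.

\bibitem{OP} M.~A.~Olshanetsky, A.~M.~Perelomov, Classical integrable finite-dimensional systems related to Lie algebras, \emph{Phys. Rep.} \textbf{71} (1981), 313--400.

\bibitem{SK} S.~V.~Shabanov, J.~R.~Klauder, Path integral quantization and Riemannian-symplectic manifolds, \emph{arXiv:quant-ph/9805014}.

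\bibitem{Sternberg} S.~Sternberg, Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang-Mills field, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{74} (1977), 5253--5254.

\bibitem{Stratmann} B.~Stratmann, Removing parametrized rays symplectically, \emph{arXiv:2009.05465}.

\bibitem{Tang} X.~Tang, Removing a ray from a noncompact symplectic manifold, \emph{arXiv:1812.00444}.

\bibitem{Weinstein} A.~Weinstein, A universal phase space for particles in Yang-Mills fields, \emph{Lett. Math. Phys.} \textbf{2} (1978), 417--420.

\bibitem{Willett} C.~Willett, Contact reduction, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 4245--4260.

\bibitem{ZZ} M.~Zambon, C.~Zhu, Contact reduction and groupoid actions, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 1365--1401.

\bibitem{Zung} N.~T.~Zung, Reduction and integrability, \emph{arXiv:math/0201087}.
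\end{thebibliography}
\end{document}
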